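\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\End}{\mathrm{End}}

\title{Semiuniversal Families of Complex Supersurfaces\\ over the Family of Jacobians}
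\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we determine, for every genus $g\geq 2$ and every degree, whether the local deformation spaces of compact complex $1|1$-dimensional supermanifolds fit together to a single supermanifold which carries a semiuniversal family. In the central range of degrees, the answer is a divisibility condition on the intersection form of the underlying surface.

\subsection{Complex supersurfaces}

By a \emph{supersurface} we mean a compact connected complex supermanifold of dimension $1|1$. It is the same thing as a Riemann surface $C$ together with a line bundle $L$. Marked pairs $(C,L)$ of genus $g$ and degree $d$ are classified by Earle's family of Jacobians $J=J(V_g)\to\ct_g$ over Teichm\"uller space \cite{E}, whose fibers we regard as the varieties $\Pic^d(C)$.

Sachse \cite{S} computed the even and odd deformations of a supersurface. For $0<d<2g-2$ he proposed as super Teichm\"uller space the split supermanifold
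\begin{equation}\label{claim}
(J,\wedge^\bullet\mathcal H),\qquad \mathcal H_{(C,L)}=H^0(C,K\otimes L)\oplus H^0(C,K^2\otimes L^{-1}).
\end{equation}
That \eqref{claim} parametrizes a semiuniversal family is the Claim of \cite[Section 8.3.2]{S}, which is left unproved there.

Semiuniversal families exist locally. But every supersurface has the automorphisms $\theta\mapsto c\theta$, so the local families are not uniquely isomorphic on overlaps, and it is not clear that they can be glued in any way at all. We will see that this is governed by the integer
\[
\chi=d-g+1 .
\]

\subsection{Organization}

Section \ref{sect:fam} collects the local theory. In Section \ref{sect:obs} we find an obstruction to gluing, which is of second order in the odd parameters, and evaluate it on compact subvarieties. Section \ref{sect:con} contains two constructions of global families. In Section \ref{sect:main} we show that the obstruction and the constructions together cover all cases.

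\subsection{Main results}

Let $J^\circ\subset J$ be the dense open set where the space of first order deformations has minimal dimension. A family which is semiuniversal at all points of its base only contains supersurfaces from $J^\circ$. One has $J^\circ=J$ exactly if $|\chi|<g-1$, which is the range of \eqref{claim}, or $|\chi|>3g-3$. We prove the following.

\begin{enumerate}
\item \emph{There is a semiuniversal family over a supermanifold with underlying manifold $J^\circ$ if and only if $|\chi|=1$ or $|\chi|\geq 2g-3$} (Thm.~\ref{main}). In the range $0<d<2g-2$, a super Teichm\"uller space of this kind therefore exists only for $d=g-2$ and $d=g$. In the other degrees no supermanifold, split or not, can replace \eqref{claim}, even near a single Jacobian.
\item If $|\chi|<2g-3$, the finite covering of $J^\circ$ given by a lattice $\Lambda\subset H_1(C,\ZZ)$ carries such a family if and only if $\chi$ divides all intersection numbers on $\Lambda$. The least possible number of sheets is $|\chi|^g$ if $\chi\neq0$. For $d=g-1$ no finite covering will do.
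\item For $g\geq3$ and $d\in\{g-2,g\}$, the supermanifold we construct is a fine moduli space. It classifies marked supersurfaces with a trivialization of a Berezinian line (Thm.~\ref{fine}).
\item The base can be chosen split exactly if $|\chi|\geq 2g-2$. In particular, the Claim is false in every genus and degree for which it was stated.
\item For $0<d<2g-2$ we determine which compact subvarieties of a simple Jacobian have a neighbourhood carrying a semiuniversal family (Thm.~\ref{local}).
\end{enumerate}

The local deformation theory is due to Vaintrob \cite{V}. The closest later work is that of Knevel \cite{Kn}, who constructed versal families of supersurfaces and showed that they do not exist where special divisors occur. His definition allows a marked supersurface to occur infinitely often in the family. In the range of \eqref{claim} there is then no gluing problem, because the universal covering of $J$ is Stein. The question raised by \eqref{claim} is whether each supersurface can occur just once.

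For $N=1$ super Riemann surfaces the automorphism groups are finite, and the Teichm\"uller stack has been constructed by Ott \cite{O}. The corresponding moduli stacks are not projected for $g\geq3$, by work of Donagi and Witten \cite{DW1} and of Corr\^ea, Donagi and Noja \cite{CDN}. These theorems concern the structure of a space whose existence is known, whereas our obstruction concerns existence. Its classical counterpart is the theorem of Mestrano and Ramanan \cite{MR} that the universal Jacobian over the moduli space of automorphism-free curves has a Poincar\'e bundle exactly if $\gcd(\chi,2g-2)=1$. That obstruction disappears over Teichm\"uller space. Ours is caused by the odd parameters and does not.

Several of our tools are borrowed. Donagi and Witten \cite{DW2} describe second order obstructions by kernels on $C\times C$ with poles along the diagonal, and the relation of such kernels to Atiyah algebras goes back to Beilinson and Schechtman \cite{BS}. Cohomology of Picard bundles is computed on $C\times C$ by Kempf \cite{Ke}. The Berezinian line bundles are those of Voronov \cite{Vo}, and normalizing a family by a determinant line is the classical device behind \cite{MR}.

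\section{Families of complex supersurfaces}\label{sect:fam}

The local results of this section are known in substance \cite{V,Kn}. We prove them in the form needed later. All spaces and maps are holomorphic, and $g\geq2$ throughout.

\subsection{General setting}

For a supermanifold $B$, let $\cj$ be the ideal generated by the odd functions and $B_n$ the truncation with structure sheaf $\co_B/\cj^n$. Thus $M=B_1$ is the underlying manifold, and $E=\cj/\cj^2$ is a vector bundle on $M$. One calls $B$ \emph{projected} if it retracts onto $M$, and \emph{split} if $B\cong(M,\wedge^\bullet E)$. By a \emph{base} we mean a supermanifold, or a ringed space locally isomorphic to a truncation of one.

A \emph{family} $\pi:\cx\to B$ is a proper map with connected fibers which is locally a projection with fiber an open subset of $\CC^{1|1}$. Morphisms of families are cartesian squares. We write $\cx_n$ for the restriction to $B_n$. The family $\cx_1$ amounts to a family of Riemann surfaces $\cc\to M$ and a line bundle $\cl$ on $\cc$, with $\co_{\cx_1}=\co_\cc\oplus\Pi\cl$. All our families are marked, so that $(\cc,\cl)$ has a classifying map $M\to J$.

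We denote by $K$ the relative canonical bundle, by $z$ a fiber coordinate, by a prime the derivative $\partial_z$, and by $\theta$ a local frame of $\cl$. Tensor products of line bundles are written by juxtaposition, and pullbacks from the base are suppressed. The sheaf of vertical vector fields on $\cx_1$ is
\[
\cv=\ca\oplus\Pi(\cl^{-1}\oplus K^{-1}\cl).
\]
Here $\ca$ is spanned by $\partial_z$ and $\theta\partial_\theta$. The odd summands consist of the fields $\eta\partial_\theta$ and $\psi\theta\partial_z$, respectively. Each odd summand is abelian, and
\begin{equation}\label{bracket}
[\eta\partial_\theta,\psi\theta\partial_z]=\eta\psi\,\partial_z+\psi\eta'\,\theta\partial_\theta .
\end{equation}
On a fiber, $H^0(C,\ca)=\CC\,\theta\partial_\theta$, and $H^1(C,\ca)$ is the tangent space of $J$. The even part of the Kodaira-Spencer map $KS:T_bB\to H^1(C,\cv)$ is the differential of the classifying map. We will often assume that no fiber has odd infinitesimal automorphisms:
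\begin{equation}\label{noaut}
H^0(C,L^{-1})=H^0(C,K^{-1}L)=0 .
\end{equation}
This is automatic for $0<d<2g-2$.

\begin{dfn}
A family over a supermanifold $B$ is semiuniversal if, at every point $b$, the map $KS$ is bijective and every deformation of the fiber over $b$ is locally a pullback of it. A manifold $M$ with a map to $J$ carries a semiuniversal family if there is one whose base has underlying manifold $M$ and whose classifying map is the given one.
\end{dfn}

If $KS$ is everywhere bijective, then $M\to J$ is locally biholomorphic and $h^1(C,\cv)$ is locally constant. Hence $M$ maps into $J^\circ$. By Serre duality, the odd part of $KS$ identifies
\begin{equation}\label{E}
E=E_1\oplus E_2,\qquad E_1=\pi_*(K\cl),\quad E_2=\pi_*(K^2\cl^{-1}).
\end{equation}
When only $(\cc,\cl)$ is given, with $M$ mapping to $J^\circ$, we take \eqref{E} as the definition of $E$.

\subsection{The family of Jacobians}\label{sect:jac}

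The category of families has an involution which preserves the base, commutes with pullback, and sends $(\cc,\cl)$ to $(\cc,K\cl^{-1})$. This is the duality of \cite{DRS}; see \cite[Section 2]{Kn} for the analytic setting. It preserves the bijectivity of $KS$. For the even part this is clear. An odd tangent vector is killed by $KS$ exactly if the induced family over $\CC^{0|1}$ is trivial, and the dimension of $H^1(C,\cv)$ does not change. Duality replaces $\chi$ by $-\chi$ and acts as $-1$ on $\pi_1(J)=H_1(C,\ZZ)$.

So let $\chi\leq0$. Then $H^0(C,K^{-1}L)=0$, and $J^\circ$ is given by $h^0(KL)=\max(0,2g-2+\chi)$. It is all of $J$ exactly if $d>0$ or $\deg KL<0$. There are two cases.
\begin{itemize}
\item If $\chi\leq2-2g$, then $E_1=0$.
\item If $3-2g\leq\chi\leq0$, then $J^\circ$ is the set where \eqref{noaut} holds, and $E_1$ has rank $2g-2+\chi$. The complement of $J^\circ$ in $\Pic^d(C)$ consists of the $L$ with $L^{-1}$ effective. It is empty for $d>0$, and of codimension $2g-1+\chi$ otherwise.
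\end{itemize}

\begin{lemma}\label{poincare}
There is a line bundle $\cl$ on $V_g\times_{\ct_g}J$ whose classifying map is the identity. Here $V_g\to\ct_g$ is the universal curve.
\end{lemma}
\begin{proof}
Since $\ct_g$ is Stein and contractible, $H^2(V_g,\co)=0$ and $H^2(V_g,\ZZ)=\ZZ$. So $V_g$ has a line bundle $D$ of relative degree one. Locally on $J$, a bundle $\cl$ as required exists and is unique up to isomorphism. For large $n$ put $\mu(\cl)=\det\pi_*(\cl D^{n+1})\otimes\det\pi_*(\cl D^n)^{-1}$. Scalars act on $\mu(\cl)$ with weight one, hence trivially on $\cl\mu(\cl)^{-1}$. The latter bundles are therefore canonically isomorphic on overlaps, and they glue.
\end{proof}

For a vector bundle $G$ on $M$, the isomorphism $R^1\pi_*K=\co_M$ gives the integration over the fibers
\[
\textstyle\int:H^{n+1}(\cc,K\otimes G)\to H^n(M,G).
\]
It vanishes on the image of the relative differential $\co_\cc\otimes G\to K\otimes G$. We use the same symbol for fiber integration in singular cohomology.

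Let $\Theta$ be the class of the theta divisor on $P=\Pic^d(C)$. Up to sign, it is the intersection form on $H_1(P,\ZZ)=H_1(C,\ZZ)$. Let $\cl$ be a line bundle on $C\times Z$ with classifying map $h:Z\to P$, and put
\[
\ell=c_1(\cl)-\tfrac12c_1(K),\qquad \nu=c_1(\cl|_{\{x\}\times Z})\in H^2(Z,\ZZ).
\]
The K\"unneth components of $\ell$ are $\chi[x]$, $\nu$, and a mixed component with square $-2[x]h^*\Theta$ \cite[Ch.~VIII, \S2]{ACGH}. Therefore
\begin{equation}\label{lsquare}
\tfrac12\textstyle\int\ell^2=\chi\nu-h^*\Theta\quad\text{in }H^2(Z,\QQ).
\end{equation}

\subsection{Local families and their morphisms}

Assign degree $0$ to $\co_\cc$, degree $1$ to $\cl$ and $E_1$, and degree $-1$ to $E_2$. We call a family with bijective $KS$ \emph{graded} if $\co_B$ and $\co_\cx$ have compatible $\ZZ$-gradings which induce these degrees.

\begin{lemma}\label{exist}
Let $(\cc,\cl)$ have a locally biholomorphic classifying map $M\to J^\circ$. If $M$ is Stein, or if $E_1=0$, then $(\cc,\cl)$ extends to a graded family over $(M,\wedge^\bullet E)$ with bijective $KS$.
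\end{lemma}
\begin{proof}
Let $\mathfrak n^k$ be the part of degree zero of $\cv\otimes\wedge^kE$. Then $\mathfrak n=\bigoplus_{k\geq1}\mathfrak n^k$ is a sheaf of nilpotent Lie algebras on $\cc$. A cocycle with values in $\exp\mathfrak n$ reglues $\cx_1\times_M(M,\wedge^\bullet E)$ to a graded family. In both cases
\[
H^1(\cc,\mathfrak n^1)=H^0(M,\End E_1\oplus\End E_2).
\]
In the second case this holds because $d\leq1-g$, so that $\pi_*\mathfrak n^1=0$. It suffices to lift the class of the identity to $H^1(\cc,\exp\mathfrak n)$. If $M$ is Stein, the successive obstructions lie in the groups $H^2(\cc,\mathfrak n^k)=0$. If $E_1=0$, then $\mathfrak n=\mathfrak n^1$.
\end{proof}

\begin{lemma}\label{lift}
Let $\cx\to B$ be a family over a supermanifold with bijective $KS$, and let $\cy\to S$ be a family over a base with $S_1$ Stein. Let $n\geq1$ and $F=\cj_S^n/\cj_S^{n+1}$.
\begin{enumerate}
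\item Every morphism $\cy_n\to\cx$ extends to $\cy_{n+1}$.
\item Assume \eqref{noaut}. For odd $n$ the extension is unique. For even $n$ the automorphisms $1+\epsilon\,\theta\partial_\theta$ with $\epsilon\in H^0(S_1,F)$ act simply transitively on the extensions.
\item If both families and the morphism are graded, there is a graded extension. Under \eqref{noaut}, two graded extensions differ by an $\epsilon$ of degree zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $S_1$ is Stein, the map $\phi:S_n\to B$ extends to $S_{n+1}$, and its extensions form a torsor under the even sections of $\phi^*TB\otimes F$. Over a given extension of $\phi$, the local extensions of the map of total spaces form a torsor under $(\cv\otimes F)_{\bar0}$. The class of this torsor lies in
\[
H^1(\cy_1,\cv\otimes F)_{\bar0}=H^0(S_1,R^1\pi_*\cv\otimes F)_{\bar0}.
\]
Changing the extension of $\phi$ by $v$ changes the class by $\pm KS(v)$. So the class vanishes for exactly one extension of $\phi$. The global extensions over it form a torsor under $H^0(S_1,\pi_*\cv\otimes F)_{\bar0}$. Under \eqref{noaut} we have $\pi_*\cv=\co\,\theta\partial_\theta$. This proves 1 and 2.

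For 3, take any extension $\Phi$, and send a function $f$ of degree $k$ to the component of degree $k$ of $\Phi^*f$. The other components lie in the ideal generated by $F$, which has square zero. Hence this map is again multiplicative, and it defines a graded extension. The last assertion follows from 2.
\end{proof}

We note two consequences. First, \emph{every family over a supermanifold with bijective $KS$ is semiuniversal}. Indeed, if $\cy$ is a deformation of a fiber, the universal property of $J$ gives a local morphism $\cy_1\to\cx$, and the Lemma extends it. Second, let a morphism between two families with bijective $KS$ extend the identity of $(\cc,\cl)$. Then it induces an isomorphism on $\cj/\cj^2$, and hence on every truncation on which it is defined.

\section{The obstruction to a global family}\label{sect:obs}

In this section $(\cc,\cl)$ is a family over a manifold $M$ which satisfies \eqref{noaut} and whose classifying map is locally biholomorphic.

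\subsection{The equation of second order}

By \eqref{noaut}, the identity maps of $E_1$ and $E_2$ correspond to unique classes
\[
\kappa_1\in H^1(\cc,\cl^{-1}\otimes E_1),\qquad\kappa_2\in H^1(\cc,K^{-1}\cl\otimes E_2).
\]
Let $W=E_1\otimes E_2$, which is a direct summand of $\wedge^2E$, and put
\[
\beta=[\kappa_1,\kappa_2]\in H^2(\cc,\ca\otimes W).
\]
The even vector fields on $\cx_1$ which project to vector fields on $M$ form an extension of $\pi^{-1}\co_M$-modules
\begin{equation}\label{atilde}
0\to\ca\to\tilde\ca\to\pi^{-1}TM\to0 .
\end{equation}
Its class $\gamma\in H^1(\cc,\ca\otimes\Omega^1_M)$ is the Kodaira-Spencer class of $(\cc,\cl)$. The connecting map of \eqref{atilde} sends the pullback of $\omega\in H^1(M,TM\otimes W)$ to $\pm\gamma\cup\omega$.

\begin{lemma}\label{second}
If $(\cc,\cl)$ extends to a semiuniversal family over a supermanifold $B$, then
\begin{equation}\label{mc}
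\beta=\gamma\cup\omega\quad\text{for some }\omega\in H^1(M,TM\otimes W).
\end{equation}
If $B$ is projected, then $\beta=0$. Conversely, if \eqref{mc} holds, then $(\cc,\cl)$ extends to a graded family with bijective $KS$ over a base which is locally isomorphic to $(M,\wedge^\bullet E)_3$.
\end{lemma}
\begin{proof}
Choose local isomorphisms of $\co_{B_3}$ with $R=\co_M\oplus E\oplus\wedge^2E$. Over them, choose local isomorphisms of $\co_{\cx_3}$ with $\co_{\cx_1}\otimes R$. All are to induce the identity on the associated graded sheaves. The transition maps of $B_3$ are given by a cocycle on $M$ with values in $TM\otimes\wedge^2E$, which can be taken to be zero if $B$ is projected. Those of $\cx_3$ have the form $\exp(v^1_{ij}+v^2_{ij})$, where $v^1_{ij}\in\cv_{\bar1}\otimes E$, and $v^2_{ij}\in\tilde\ca\otimes\wedge^2E$ lifts the cocycle of $B_3$. By the Baker-Campbell-Hausdorff formula, the cocycle condition says that $v^1$ is a cocycle and
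\begin{equation}\label{bch}
v^2_{ij}+v^2_{jk}-v^2_{ik}=-\tfrac12[v^1_{ij},v^1_{jk}].
\end{equation}
By \eqref{E}, the class of $v^1$ is $\kappa_1+\kappa_2$. The odd summands of $\cv$ are abelian, so the right hand side represents $\pm\beta$. The $W$-component of \eqref{bch} now gives the first two assertions.

Conversely, represent $\kappa_1+\kappa_2$ by a cocycle $v^1$ of degree zero, and lift a cocycle for $\pm\omega$ to a cochain $v^2$ in $\tilde\ca\otimes W$. With the right sign, \eqref{mc} says that \eqref{bch} holds up to a coboundary in $\ca\otimes W$. After refining the cover, this is absorbed into $v^2$. The resulting transition maps have degree zero.
\end{proof}

\subsection{Kernels on the square of the surface}

Let $Z$ be a connected projective manifold with a map $f:Z\to M$. Since $\ct_g$ is Stein, the pullback of $\cc$ is a product $Y=C\times Z$. Let $h:Z\to P=\Pic^d(C)$ be the classifying map. We keep the names $\cl,\ca,E_i,\kappa_i,\beta,\gamma$ for the pullbacks.

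A local section $s$ of $\ca^*K$ is given by $s(\partial_z)=q\,dz$ and $s(\theta\partial_\theta)=a\,dz$. The form $\bar s=a\,dz$ is intrinsically defined, and $s\mapsto\bar s$ gives an exact sequence $0\to K^2\to\ca^*K\to K\to0$. By \eqref{bracket},
\begin{equation}\label{parts}
s([\eta,\psi])=\eta\,(s\cdot\psi)+d(\bar s\psi\eta),\qquad s\cdot\psi:=\big(q\psi-(a\psi)'\big)\,\theta\,dz .
\end{equation}
The other two terms of this identity are intrinsic, so $s\cdot\psi$ is a well-defined section of $K\cl$.

Now consider $\hat Y=C\times C\times Z$. We denote the two points of $C$ by $x,y$ and the diagonal by $\Delta\cong Y$. Put
\[
\cg=(K^{-1}\cl)_x(K^2\cl^{-1})_y,\qquad\cf=(K\cl)_x(K^2\cl^{-1})_y .
\]
Then $\cg(\Delta)|_\Delta=\co$ and $\cf(k\Delta)|_\Delta=K^{3-k}$. Acting in the variable $x$, the operator $s\,\cdot$ maps $\cg$ to $\cf$ and $\cg(\Delta)$ to $\cf(2\Delta)$. Applying it to the section $1/(x-y)$ of $\cg(\Delta)/\cg$, we obtain a map of sheaves $j:\ca^*K\to\cf(2\Delta)/\cf$. In local frames,
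\[
j(s)=\frac{a(x)}{(x-y)^2}+\frac{q(x)-a'(x)}{x-y}.
\]
In particular, the image of $j(s)$ in $\cf(2\Delta)|_\Delta=K$ is $\bar s$.

\begin{lemma}\label{kernel}
Let $s\in H^n(Y,\ca^*K)$ satisfy $\int s\cup\beta=0$ in $H^{n+1}(Z,W)$. Then $j(s)$ is the image of a class in $H^n(\hat Y,\cf(2\Delta))$.
\end{lemma}
\begin{proof}
By \eqref{noaut}, the bundles $K\cl$ and $K^2\cl^{-1}$ have no higher direct images. So there are isomorphisms
\[
H^{n+1}(Z,W)\cong H^{n+1}(Y,K\cl\otimes E_2)\cong H^{n+1}(\hat Y,\cf).
\]
By the definition of $\kappa_1$, the inverse of the first one is $u\mapsto\pm\int\kappa_1\cup u$. Formula \eqref{parts} gives $\int s\cup\beta=\pm\int\kappa_1\cup(s\cdot\kappa_2)$. Hence $s\cdot\kappa_2$ vanishes in $H^{n+1}(\hat Y,\cf)$.

In the same way, $\kappa_2$ can be viewed as a class in $H^1(\hat Y,\cg)$. There it is a nonzero constant multiple of the coboundary of $1/(x-y)\in H^0(\cg(\Delta)/\cg)$. Indeed, by \eqref{noaut} both classes are determined by their restrictions to the fibers over $Z$. On a fiber, the coboundary pairs in the variable $x$ with $\alpha\in H^0(C,K^2L^{-1})$ to $\mathrm{Res}_{x=y}\,\alpha(x)/(x-y)=\alpha(y)$, so it represents the identity.

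Cup products commute with coboundaries up to sign. Thus $s\cdot\kappa_2$ is a nonzero multiple of the coboundary of $j(s)$, and the latter vanishes.
\end{proof}

\begin{dfn}
We say that $Z$ has property $(V_m)$ if $H^i(Z,h^*N)=0$ for all $i<m$ and all but finitely many $N\in\Pic^0(P)$.
\end{dfn}

\begin{lemma}\label{vanish}
If $Z$ has property $(V_1)$, then $H^0(\hat Y,\cf(2\Delta))=0$. If $Z$ has property $(V_2)$, then $H^1(\hat Y,\cf(3\Delta))=0$.
\end{lemma}
\begin{proof}
Let $\mathrm{pr}:\hat Y\to C\times C$ be the projection. On the fiber over $(x,y)$, the bundle $\cf$ restricts to $h^*N$, where $N$ is the point $\pm(x-y)$ of $\Pic^0(P)\cong\Jac(C)$. Away from the diagonal, the map $(x,y)\mapsto x-y$ has finite fibers, because $C$ has at most one pencil of degree two. So $(V_1)$ implies $\mathrm{pr}_*\cf=0$, which gives the first assertion.

Assume $(V_2)$. The coherent sheaf $\mathcal R=R^1\mathrm{pr}_*\cf$ is then supported on the diagonal and finitely many further points. Let $\xi$ be a coordinate function vanishing at one of these points. The restriction of $\cf$ to $\{\xi=0\}$ has no direct image either, so $\xi$ acts injectively on the stalk of $\mathcal R$. As this stalk has finite length, it is zero.

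Thus $\mathcal R$ is annihilated by a power of the ideal of the diagonal. Since $H^1(\cf(k\Delta))=H^0(\mathcal R(k\Delta))$, the natural map $H^1(\cf(3\Delta))\to H^1(\cf(k\Delta))$ is zero for large $k$. But it is also injective, because $H^0(Y,K^{3-k})=0$ for all $k\geq4$.
\end{proof}

\subsection{The divisibility condition}

\begin{thm}\label{obstruction}
Suppose that $(\cc,\cl)$ extends to a semiuniversal family over $B$.
\begin{enumerate}
\item If $Z$ has property $(V_1)$, then $B$ is not projected.
\item If $Z$ has property $(V_2)$, then $h^*\Theta=\chi\nu$ in $H^2(Z,\QQ)$, where $\nu=c_1(\cl|_{\{x\}\times Z})$.
\end{enumerate}
\end{thm}
\begin{proof}
For 1, let $s\in H^0(C,K^2)\subset H^0(Y,\ca^*K)$ be nonzero. Then $j(s)\neq0$. Lemmas \ref{kernel} and \ref{vanish} show that $\beta\neq0$, and Lemma \ref{second} applies.

For 2, we first construct a class $s\in H^1(Y,\ca^*K)$ with
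\begin{equation}\label{defs}
\textstyle\int\bar s=1,\qquad r(s):=\int s\cup\gamma=0\ \text{ in }H^1(Z,f^*\Omega^1_M).
\end{equation}
The projection $p:Y\to Z$ has $R^1p_*(\ca^*K)=R^1p_*K=\co_Z$. Its Leray sequence therefore reads
\[
H^1(Z,p_*\ca^*K)\to H^1(Y,\ca^*K)\to\CC\to H^2(Z,p_*\ca^*K)\to H^2(Y,\ca^*K),
\]
and the second arrow is $s\mapsto\int\bar s$. Compose either outer arrow with $s\mapsto\int s\cup\gamma$. Up to sign, the result is induced by the transpose $p_*\ca^*K\to f^*\Omega^1_M$ of the even Kodaira-Spencer map, so it is an isomorphism. Hence the last arrow is injective, and some $s$ has $\int\bar s=1$. By means of the first arrow we correct it so that $r(s)=0$.

By \eqref{mc} we have $\int s\cup\beta=\pm r(s)\cup f^*\omega=0$. Lemma \ref{kernel} yields a class $\sigma\in H^1(\cf(2\Delta))$ with $\sigma|_\Delta=\bar s$. By Lemma \ref{vanish}, $\sigma$ is a constant multiple of the coboundary of $1$ in the sequence
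\[
0\to\cf(2\Delta)\to\cf(3\Delta)\to\co_\Delta\to0 .
\]
We compute the restriction of this coboundary to $\Delta$. A chart $(z,\theta)$ gives the local lift
\[
e=\theta(x)\theta(y)^{-1}\frac{dx\,dy^2}{(x-y)^3}
\]
of $1$. For a second chart $\tilde z=\varphi(z)$, $\tilde\theta=b\,\theta$, Taylor expansion shows
\[
\frac{\tilde e}{e}=\frac{b(x)}{b(y)}\,\varphi'(x)\varphi'(y)^2\Big(\frac{x-y}{\varphi(x)-\varphi(y)}\Big)^3
=1+(x-y)\Big(\frac{b'}{b}-\frac12\frac{\varphi''}{\varphi'}\Big)+O((x-y)^2).
\]
Up to a nonzero constant, the cocycle $d\log b-\frac12d\log\varphi'$ represents $\ell\in H^1(Y,\Omega^1_Y)$. Write $\ell=\ell_C+\ell_Z$ according to $\Omega^1_Y=K\oplus\Omega^1_Z$. We have found that
\[
\bar s=c\,\ell_C
\]
for a constant $c$, and $c\neq0$ by \eqref{defs}.

It remains to use $r(s)=0$ once more. The image of $\gamma$ under $f^*\Omega^1_M\to\Omega^1_Z$ is the Kodaira-Spencer class of $(C\times Z,\cl)$. Since the surface is constant, this class is represented by $\pm d_Z\log b\otimes\theta\partial_\theta$. So $r(s)=0$ implies $\int\bar s\cup\ell_Z=0$. Now $\ell_C^2=0$ and $\int\ell_Z^2=0$ for reasons of type, and therefore
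\[
\textstyle\int\ell^2=2\int\ell_C\,\ell_Z=0\quad\text{in }H^1(Z,\Omega^1_Z)\subset H^2(Z,\CC).
\]
The assertion follows from \eqref{lsquare}.
\end{proof}

\section{Construction of global families}\label{sect:con}

The first construction of this section shows that the condition just found is also sufficient, to all orders in the odd parameters. The second one treats the degree $d=2-g$, where the obstruction vanishes for a different reason.

\subsection{The Berezinian line bundle}

\begin{lemma}\label{ber}
Let $d<2g-2$. One can assign to every family a line bundle $\lambda$ on its base, functorially for morphisms of families, with the following properties.
\begin{enumerate}
\item The automorphism $1+\epsilon\,\theta\partial_\theta$ of Lemma \ref{lift} acts on $\lambda$ by $1+\chi\epsilon$.
\item Over a manifold, $\theta\mapsto c\theta$ acts by $c^\chi$. Hence $\lambda(\cl N)\cong\lambda(\cl)N^\chi$ for every line bundle $N$ on the base.
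\item For a Poincar\'e bundle on $C\times P$ one has $c_1(\lambda)=\chi\nu-\Theta$ in $H^2(P,\ZZ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cb$ be the relative Berezinian sheaf of $\cx\to B$, taken to be of rank $1|0$. On $\cx_1$ we have $\cb^k=K^k\cl^{-k}\oplus\Pi(K^k\cl^{1-k})$. Since $d<2g-2$, both summands have no $H^1$ on the fibers for large $k$. Filtering by the powers of $\cj$, we see that a local basis of $\pi_*(\cb^k|_{\cx_1})$ lifts to $\pi_*\cb^k$, and that every lift is a basis. So $\pi_*\cb^k$ is locally free and compatible with pullback. Let $\lambda_k$ be its Berezinian.

The rank of $\pi_*\cb^k$ is $n|n+d$, where $n=k(2g-2-d)-g+1$. The field $\theta\partial_\theta$ acts on the two summands with weights $-k$ and $1-k$. Its supertrace is
\[
-kn-(1-k)(n+d)=(2k-1)\chi .
\]
On $C\times P$, the Grothendieck-Riemann-Roch theorem gives
\[
c_1(\lambda_k)=\tfrac12\textstyle\int\Big[\big(\tfrac{k-1}2c_1(K)-k\ell\big)^2-\big(\tfrac k2c_1(K)-(k-1)\ell\big)^2\Big]=(2k-1)\,\tfrac12\int\ell^2 .
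\]
Since $k(2k-1)+(1-k)(2k+1)=1$, the bundle $\lambda=\lambda_k^{k}\lambda_{k+1}^{1-k}$ has the required properties. For 3 we use \eqref{lsquare} and the fact that $H^2(P,\ZZ)$ is torsion free.
\end{proof}

Fix $m\geq1$. A \emph{framing} of a family is a trivialization of $\lambda^m$.

\begin{lemma}\label{rigid}
Let $\chi\neq0$ and $d<2g-2$. Let $\cx$ be a framed semiuniversal family satisfying \eqref{noaut}, and let $\cy$ be any framed family. Every morphism $\cy_1\to\cx$ which respects the framings has exactly one extension $\cy\to\cx$ which respects them.
\end{lemma}
\begin{proof}
Unique local extensions glue, so we may assume that the base of $\cy_1$ is Stein. Suppose the morphism has been extended to $\cy_n$, and extend it to $\cy_{n+1}$ by Lemma \ref{lift}. The ratio of the two framings is $1+\delta$, where $\delta$ is an even section of $F$. For odd $n$ we have $\delta=0$, and the extension is unique. For even $n$, changing the extension by $\epsilon$ replaces $\delta$ by $\delta\pm m\chi\epsilon$. So exactly one extension has $\delta=0$.
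\end{proof}

\begin{prop}\label{glue}
Let $\chi\neq0$ and $d<2g-2$, and let $(\cc,\cl)$ be as in Section \ref{sect:obs}. Every framing of $(\cc,\cl)$ extends to a framed semiuniversal family. Consequently, $M$ carries a semiuniversal family if $c_1(\lambda(\cl))$ is divisible by $\chi$ in $H^2(M,\ZZ)/\mathrm{torsion}$.
\end{prop}
\begin{proof}
Cover $M$ by small Stein open sets $M_a$. Over each of them choose a family $\cx^a$ as in Lemma \ref{exist}, and lift the framing to it. By Lemma \ref{rigid}, the identity extends to a unique framed morphism $\cx^a\to\cx^b$ over $M_a\cap M_b$. By uniqueness these morphisms are isomorphisms and satisfy the cocycle condition. So the bases, the families and the framings glue.

Under the last hypothesis, $c_1(\lambda(\cl)^m)\in m\chi H^2(M,\ZZ)$ for some $m\geq1$. The Kummer sequence then gives a line bundle $N$ with $\lambda(\cl)^m\cong N^{m\chi}$. Hence $(\cc,\cl N^{-1})$ can be framed, and it has the same classifying map.
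\end{proof}

\subsection{The degree $d=2-g$}

Let $\chi=3-2g$ and $M=J^\circ$. Then $h^0(KL)=1$ and $h^1(KL)=0$ on all fibers. We twist the bundle of Lemma \ref{poincare} so that $E_1=\co_M$. The resulting section of $K\cl$ vanishes on a relative divisor $\cd$, and
\[
K\cl=\co(\cd),\qquad\cl^{-1}=K(-\cd)\subset K,\qquad K^2\cl^{-1}=K^3(-\cd).
\]
Thus $\kappa_1\in H^1(\cc,K(-\cd))$. The Wronskian $\mathrm{Wr}(\xi,\zeta)=\xi\zeta'-\zeta\xi'$ of two relative one-forms is a cubic differential. It gives a class
\[
w=\mathrm{Wr}(\kappa_1,\kappa_1)\in H^2(\cc,K^3(-\cd)).
\]

\begin{lemma}\label{wronski}
The class $w$ vanishes.
\end{lemma}
\begin{proof}
The Bers fiber space \cite{B} provides fiber coordinates on $V_g$ which are related by M\"obius transformations depending holomorphically on $\ct_g$. We use only such coordinates.

On $\cc\times_M\cc$, consider sections of $\co(\cd)_xK(-\cd)_y$ with a simple pole on the diagonal. Their direct image along $x$ is an extension of $\co_\cc$ by $K(-\cd)$. As in the proof of Lemma \ref{kernel}, its class is a nonzero constant multiple of $\kappa_1$. Let $\Gamma_i(x,y)$ be local lifts of $1$. Then $\Gamma_j-\Gamma_i=\eta_{ij}(y)$ is a cocycle for this class. We expand
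\[
\Gamma_i=\Big(\frac1{x-y}+c_i(y)+e(y)(x-y)+\ldots\Big)dy .
\]
In a fixed coordinate, $c_j-c_i=\eta_{ij}$, and $e$ does not depend on $i$. Both $c_i$ and $e$ may have poles on $\cd$. We claim that
\[
q_i=(c_i'+c_i^2-2e)\,dz^2
\]
is a holomorphic quadratic differential.

Under a change of coordinate $\tilde z=\varphi(z)$ with Schwarzian derivative $S(\varphi)$, one has
\[
c=\tilde c\varphi'-\frac{\varphi''}{2\varphi'},\qquad c'+c^2=(\tilde c'+\tilde c^2)\varphi'^2-\tfrac12S(\varphi),\qquad e=\tilde e\varphi'^2-\tfrac16S(\varphi).
\]
Since $S(\varphi)=0$ for our coordinates, $q_i$ is well-defined. Let $u$ be a local equation of $\cd$. Then $\Gamma_i\,u(x)/u(y)$ has no pole except the diagonal. Its expansion shows that
\[
a_i=c_i+\frac{u'}u\qquad\text{and}\qquad b_i=e+c_i\frac{u'}u+\frac{u''}{2u}
\]
are holomorphic. Substitution gives $c_i'+c_i^2-2e=a_i'+a_i^2-2b_i$, which proves the claim.

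It follows that
\[
Q_{ij}=\tfrac13\eta_{ij}^3-(q_i+q_j)\eta_{ij}
\]
is a cochain with values in $K^3(-\cd)$. Note that $q_j-q_i=\eta_{ij}'+(c_i+c_j)\eta_{ij}$. With $\xi=\eta_{ij}$ and $\zeta=\eta_{jk}$ we obtain
\begin{align*}
Q_{ij}+Q_{jk}-Q_{ik}&=-\xi\zeta(\xi+\zeta)+(q_k-q_j)\xi-(q_j-q_i)\zeta\\
&=-\xi\zeta(\xi+\zeta)+\mathrm{Wr}(\xi,\zeta)+(c_k-c_i)\xi\zeta=\mathrm{Wr}(\xi,\zeta).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{border}
For $\chi=3-2g$, the manifold $J^\circ$ carries a semiuniversal family.
\end{prop}
\begin{proof}
We first solve \eqref{mc}. Since $\pi_*\ca=\co_M\,\theta\partial_\theta$, the Leray spectral sequence gives an exact sequence
\[
H^2(M,W)\to H^2(\cc,\ca\otimes W)\to H^1(M,R^1\pi_*\ca\otimes W).
\]
The second map sends $\gamma\cup\omega$ to $\pm KS(\omega)$, and $KS$ is bijective. So we can write
\[
\beta=\gamma\cup\omega+\theta\partial_\theta\otimes o,\qquad o\in H^2(M,W).
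\]
The bracket $\tilde\ca\times\cl^{-1}\to\cl^{-1}\subset K$ is $\pi^{-1}\co_M$-linear in the first argument. It therefore defines a map
\[
\rho:H^2(\cc,\tilde\ca\otimes W)\to H^2(M,W),\qquad\rho(v)=\textstyle\int[v,\kappa_1].
\]
We apply $\rho$ to the three terms above. The class $\gamma\cup\omega$ lies in the image of the connecting map of \eqref{atilde}, so it vanishes in the source of $\rho$. Next, $\rho(\theta\partial_\theta\otimes o)=\pm o$, because $[\theta\partial_\theta,\eta]=-\eta$ and $\int\kappa_1=1$. Finally, \eqref{bracket} gives $[[\xi,\psi],\zeta]=\psi\,\mathrm{Wr}(\xi,\zeta)$ for sections $\xi,\zeta$ of $\cl^{-1}$. Hence $\rho(\beta)=\pm\int\kappa_2\cup w=0$ by Lemma \ref{wronski}. We conclude that $o=0$.

Lemma \ref{second} now provides a graded family $\cy$ of second order over all of $M$. Cover $M$ by Stein open sets $M_a$, and choose graded families $\cx^a$ over them by Lemma \ref{exist}. Lemma \ref{lift} gives graded isomorphisms $\cy|_{M_a}\cong\cx^a_3$, and hence a cocycle of graded isomorphisms $\cx^a_3\cong\cx^b_3$. Since $E_1$ has rank one, $\wedge^nE$ has no part of degree zero for $n\geq3$. By part 3 of Lemma \ref{lift}, each of these isomorphisms therefore has a unique graded extension $\cx^a\cong\cx^b$. The extensions again form a cocycle, so the $\cx^a$ glue.
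\end{proof}

\section{Super Teichm\"uller spaces}\label{sect:main}

\subsection{The existence theorem}

For a subgroup $\Lambda\subset H_1(C,\ZZ)$ of finite index, let $J_\Lambda\to J$ be the associated covering and $J_\Lambda^\circ$ the preimage of $J^\circ$.

\begin{thm}\label{main}
Let $g\geq2$, $d\in\ZZ$ and $\chi=d-g+1$. The manifold $J^\circ_\Lambda$ carries a semiuniversal family if and only if
\[
|\chi|\geq2g-3\qquad\text{or}\qquad\alpha\cdot\alpha'\in\chi\ZZ\ \text{ for all }\alpha,\alpha'\in\Lambda .
\]
If both conditions fail, then no open subset containing a fiber of $J^\circ_\Lambda\to\ct_g$ carries one. For $|\chi|\geq2g-2$ the base can be chosen split. For $|\chi|\leq2g-3$ it is never projected.
\end{thm}
\begin{proof}
By duality we may assume $\chi\leq0$. Let $P_\Lambda$ be a fiber of $J_\Lambda$. It is an abelian variety, and $H^2(P_\Lambda,\ZZ)$ is the group of integral alternating forms on $\Lambda$. So the second condition says that $\Theta\in\chi H^2(P_\Lambda,\ZZ)$.

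We begin with existence, using the bundle of Lemma \ref{poincare}. For $\chi\leq2-2g$ we have $E_1=0$, and Lemma \ref{exist} gives a family over a split base. For $\chi=3-2g$ we pull back the family of Prop.~\ref{border} to the covering. Now let $\chi>3-2g$, and assume the second condition. Then $\chi\neq0$, since the intersection form is nondegenerate. The inclusion $P_\Lambda\subset J_\Lambda$ is a homotopy equivalence. By Lemma \ref{ber}, $c_1(\lambda)$ is therefore divisible by $\chi$ on $J_\Lambda$, and hence on $J_\Lambda^\circ$. Prop.~\ref{glue} applies.

For the negative statements let $\chi\geq3-2g$. Suppose that an open set containing the fiber $P_\Lambda^\circ$ of $J_\Lambda^\circ$ carries a semiuniversal family. For $m\in\{1,2\}$, let $Z_m\subset P_\Lambda$ be the intersection of $g-m$ general members of a very ample linear system $|H|$. It is a connected manifold of dimension $m$. For $N\in\Pic^0(P_\Lambda)$ and $k>0$, the bundle $N(-kH)$ has cohomology only in degree $g$. The Koszul resolution thus gives $H^i(Z_m,N)=H^i(P_\Lambda,N)$ for $i<m$, and this is zero unless $N$ is trivial. Since $\Pic^0(P)\to\Pic^0(P_\Lambda)$ has finite kernel, $Z_m$ has property $(V_m)$.

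By Section \ref{sect:jac}, the complement of $P^\circ_\Lambda$ is empty or has codimension $2g-1+\chi\geq2$. So $Z_1\subset P_\Lambda^\circ$, and the base is not projected by Thm.~\ref{obstruction}.

If $\chi>3-2g$, then also $Z_2\subset P_\Lambda^\circ$, and Thm.~\ref{obstruction} gives $\Theta=\chi\nu$ in $H^2(Z_2,\QQ)$. The class $\nu$ is defined in $H^2(P_\Lambda^\circ,\ZZ)$, and this group equals $H^2(P_\Lambda,\ZZ)$ because of the codimension. By the Lefschetz hyperplane theorem, the torsion free group $H^2(P_\Lambda,\ZZ)$ injects into $H^2(Z_2,\QQ)$. Hence $\Theta\in\chi H^2(P_\Lambda,\ZZ)$.
\end{proof}

\begin{cor}
The manifold $J^\circ$ carries a semiuniversal family if and only if $|\chi|=1$ or $|\chi|\geq2g-3$. For $0<|\chi|<2g-3$, the least index of a lattice $\Lambda$ for which $J_\Lambda^\circ$ carries one is $|\chi|^g$. For $\chi=0$ there is no such lattice. The supermanifold \eqref{claim} carries no semiuniversal family for any $0<d<2g-2$.
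\end{cor}
\begin{proof}
The intersection form on $H_1(C,\ZZ)$ is unimodular, so its determinant on $\Lambda$ is the square of the index. If the form on $\Lambda$ is divisible by $\chi$, the index is therefore divisible by $\chi^g$. For $\chi\neq0$ and a symplectic basis $A_i,B_i$, the lattice spanned by the $\chi A_i$ and the $B_i$ attains this bound. The last assertion holds because \eqref{claim} is split.
\end{proof}

\subsection{The degrees $g-2$ and $g$}

\begin{thm}\label{fine}
Let $g\geq3$ and $d\in\{g-2,g\}$. There is a supermanifold $B$ of dimension $4g-3|4g-4$ with underlying manifold $J$, a semiuniversal family $\cx\to B$, and a trivialization of $\lambda(\cx)$, with the following property. Every marked family $\cy$ of genus $g$ and degree $d$ with a trivialization of $\lambda(\cy)$ admits exactly one morphism to $\cx$ which respects markings and trivializations. In particular, the action of the mapping class group on $J$ lifts to $\cx\to B$.
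\end{thm}
\begin{proof}
We have $\chi=\pm1$ and $0<d<2g-2$. After twisting the bundle $\cl$ of Lemma \ref{poincare} by $\lambda(\cl)^{-\chi}$, we can frame it with $m=1$. Prop.~\ref{glue} gives $\cx\to B$. A marked family $\cy_1$ has a unique classifying map to $J$, and its family of Riemann surfaces is uniquely isomorphic to the pullback of $V_g$. Its line bundle is locally isomorphic to the pullback of $\cl$, uniquely up to a function $c$ on the base. As $c$ acts on $\lambda$ by $c^{\pm1}$, exactly one choice respects the trivializations. Now apply Lemma \ref{rigid}. The last assertion follows by changing the marking of $\cx$.
\end{proof}

\subsection{Neighbourhoods of compact subvarieties}

We finally show that, over a Riemann surface with simple Jacobian, the obstruction is visible on every compact subvariety of dimension at least two, and never on a curve.

\begin{thm}\label{local}
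Let $0<d<2g-2$, let $\Jac(C)$ be simple, and let $Z\subset\Pic^d(C)$ be an irreducible closed subvariety. Some neighbourhood of $Z$ in $J$ carries a semiuniversal family if and only if $\dim Z\leq1$, or $\Theta|_Z$ is a multiple of $\chi$ in $H^2(Z,\ZZ)/\mathrm{torsion}$.
\end{thm}
\begin{proof}
A point has a Stein neighbourhood, so Lemma \ref{exist} applies. An irreducible curve with one point removed is Stein, and by Siu's theorem \cite{Si} it has a Stein neighbourhood in $J$. Thus a curve is covered by two Stein open sets. The families which Lemma \ref{exist} provides over them are isomorphic over the Stein intersection by Lemma \ref{lift}. There is no cocycle condition to check, so they glue.

Let $\dim Z\geq2$. If the divisibility condition holds, then $\chi\neq0$ because $\Theta$ is ample. By Lemma \ref{ber}, $c_1(\lambda)$ is divisible by $\chi$ modulo torsion on $Z$, and hence on a neighbourhood which deformation retracts onto $Z$. So Prop.~\ref{glue} applies.

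Conversely, suppose that a family exists near $Z$. Let $h:\tilde Z\to P$ be a projective resolution of $Z$. We use the theorems of Green and Lazarsfeld \cite{GL1,GL2}, in the form valid for a generically finite map to an abelian variety \cite[Section 1]{EL}: for $i<\dim\tilde Z$, the set of $N\in\Pic^0(P)$ with $H^i(\tilde Z,h^*N)\neq0$ is a finite union of translates of proper subtori. As $P$ is simple, these sets are finite. So $\tilde Z$ has property $(V_2)$, and $\chi\nu-\Theta$ vanishes in $H^2(\tilde Z,\QQ)$ by Thm.~\ref{obstruction}.

On $Z$, the class $\chi\nu-\Theta$ is the Chern class of a line bundle. This bundle has degree zero on every curve, since every curve in $Z$ is the image of a curve in $\tilde Z$. A power of it is therefore algebraically equivalent to zero \cite[Thm.~9.6.3]{Kl}, and its Chern class is torsion.
\end{proof}

Simplicity of the Jacobian is used only for the necessity of the condition in Thm.~\ref{local}, and we do not know whether it can be dropped there. Theorems \ref{main} and \ref{fine} involve no such assumption.

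\end{document}
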